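\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\df}{{\rm d}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Erasing and rewriting laser chaos: how much injection does a periodic train need?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a semiconductor laser with delayed optical feedback can be locked to a periodic orbit that coincides exactly with a prescribed free-running trajectory during all but an arbitrarily small fraction of the period. The drive is an open-loop optical injection of arbitrarily small average power, switched off while the trajectory is reproduced. The orbit attracts every initial state, at an exponential rate as large as desired. The result holds for the Lang-Kobayashi equations under explicit inequalities, and it establishes a conjecture of Mecozzi and Antonelli. The mechanism is a modulation that transfers perturbations to strongly damped modes of the external cavity.
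\end{abstract}

\maketitle

A chaotic system amplifies small errors \cite{Ruelle}, whereas a system locked to a periodic drive forgets them. Mecozzi and Antonelli found that a laser can show features of both behaviors \cite{MA}. In their simulations a chaotic laser, injected at 16\% power coupling with a repeated record of its own field, settles on a long periodic orbit that resembles the free-running chaos. They conjectured that the orbits that can be stabilized by periodic injection approach the whole ensemble of chaotic trajectories as the period $T$ grows. The conjecture faces an obstacle. An additive drive does not appear in the linearized equations, so a faithful copy of a chaotic trajectory inherits its instability, and the error to be undone in each period is exponentially large in $T$.

In this paper we overcome this obstacle and prove the conjecture in a strong form. The copy is exact on a single interval of length at least $(1-\epsilon)T$, the locking is global, and both the duty cycle and the average power of the drive tend to zero. Earlier ways of making chaos repeatable rely on feedback from the measured state \cite{Pyragas,Arecchi}, or on a drive that acts continuously, as in Ref.~\cite{MA} and in experiments on consistency \cite{Uchida,Oliver}. Weak open-loop forces that hold a low-dimensional system near an unstable periodic orbit have been found by numerical optimization \cite{Mettin}. Recent rigorous criteria for global entrainment assume a time-averaged contraction of the vector field \cite{KK}. We know of no earlier proof of the conjecture, even with local stability or with a drive of finite average power.

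Our main step is to show that injection of bounded average power can make perturbations of the laser decay at \emph{any} exponential rate. The idea of lowering Lyapunov exponents by sending fast directions into slow ones is due to Ma\~n\'e, Bochi and Viana \cite{Bochi}, and the use of a complex pair of eigenvalues at each position of the spectrum is due to Bonatti, D\'{\i}az and Pujals \cite{BDP}. Those works allow general small perturbations of a finite-dimensional derivative. Here the phase space is infinite-dimensional and only the injected field is at our disposal. Related ideas appear in vibrational stabilization \cite{Meerkov}, in Meshkov's fast-decaying solutions of equations with bounded potentials \cite{Meshkov}, and in a recent numerical feedback scheme for the Ikeda map \cite{Sornette}.

We use the Lang-Kobayashi equations \cite{LK} with gain compression and injection, exactly as in Ref.~\cite{MA}. After multiplying the field by $\sqrt{s}$, where $s>0$ is the gain compression coefficient, and replacing the carrier number $N$ by the gain $n=g(N-N_0)$, they read
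\bea
\dot E&=&\beta(nq-\gamma)E+\kappa E(t-\tau)+u(t), \label{E}\\
\dot n&=&\gamma_c(n_p-n)-\sigma n(1-q), \label{n}
\eea
with $q=1/(1+|E|^2)$ and $\beta=(1+i\alpha)/2$. Here $\gamma$ and $\gamma_c$ are the photon and carrier decay rates, $\sigma=g/s$, $n_p$ is the unsaturated gain set by the constant pump, $\kappa$ is the complex feedback rate, $\tau$ is the delay, and $u$ is the injection. A unit of time is fixed throughout. The state consists of $n(t)$ and the field on $[t-\tau,t]$, with the maximum norm $\|\cdot\|$. Without injection the laser has the off state $(E,n)=(0,n_p)$. Without feedback either, it emits steadily at $nq=\gamma$ and $q=q_*$, where
\be
\chi\equiv\gamma(1-q_*)=\frac{\gamma\gamma_c(n_p-\gamma)}{\gamma_cn_p+\sigma\gamma}.
\ee
We assume that
\be
\begin{gathered}
n_p>\gamma,\qquad 2|\kappa|<\gamma,\qquad |\kappa|\tau\ge1,\\
|\alpha|\,\tau\min\{\chi,2|\kappa|\}>4\pi .
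\end{gathered}\label{H}
\ee
The first two conditions say that the laser is above threshold and that the cavity without gain is lossy. The others bound the delay from below.

\stmt{Theorem 1}{Assume (\ref{H}). Let $(E_f,n_f)$ be a solution with $u=0$, bounded on the whole time axis and different from the off state. Let $0<\epsilon<1$ and $K>0$. For every sufficiently large $T$ there are a smooth $T$-periodic injection $u$, a $T$-periodic solution $(E_T,n_T)$ and a time $T_1\in[(1-\epsilon)T,T)$ with the following properties.

(a) $u=0$ on $[0,T_1]$, and $(E_T,n_T)=(E_f,n_f)$ on $[-\tau,T_1]$.

(b) $T^{-1}\int_0^T|u|^2\df t\le\epsilon$.

(c) Every solution converges to $(E_T,n_T)$. Its deviation $x(t)$ from this orbit enters a bounded set and stays there, and from then on, for integer $k$ and $0\le t\le T_1$,
\[ \|x(kT+t)\|\le e^{-KT}\|x(kT+T_1-T)\|. \]
The threshold on $T$ is uniform over any compact invariant set of the free-running laser that excludes the off state.}

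The parameters of Ref.~\cite{MA} give $\alpha=4$ and, in ns$^{-1}$, $\gamma=200$, $\gamma_c=2$, $\sigma=12$, $n_p\simeq785$, $|\kappa|\simeq19.8$ and $\chi\simeq59$. Conditions (\ref{H}) then hold for every feedback phase and every $\tau>80$ ps. The delay used there is 3 ns. The theorem needs no hyperbolicity or other information on the free-running dynamics.

To prove it we design the field instead of the drive. Any smooth $E(t)$ can be produced, by solving Eq.~(\ref{n}) for $n$ and reading $u$ from Eq.~(\ref{E}). An infinitesimal perturbation $(z,m)$ of such a path obeys
\bea
\dot z&=&\beta(nq^2-\gamma)z-\beta nq^2E^2\bar z+\beta qEm+\kappa z(t-\tau),\nonumber\\
\dot m&=&-[\gamma_c+\sigma(1-q)]m-2\sigma nq^2\,\re(\bar Ez), \label{lin}
\eea
where the bar denotes complex conjugation. For bounded $n$ the coefficients are bounded uniformly in $E$, so a stronger field does not give unlimited damping. We study Eq.~(\ref{lin}) in the real Hilbert space $H=\mathbb C\times L^2([-\tau,0],\mathbb C)\times\mathbb R$ of present field, past field and gain. We write $P_\theta$ for multiplication of the field components by $e^{i\theta}$.

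We need the following standard facts on linear delay equations \cite{Hale}. A propagator over a time at least $\tau$ is compact and maps $H$ boundedly into the continuous states. For constant coefficients, the eigenvalues are the zeros of the characteristic function, and finitely many lie in any right half-plane. The corresponding modes have an invariant complement, on which the growth rate is bounded by the real parts of the remaining zeros.

Fix $q_0$ close to $q_*$, to be specified below. Let $E_0>0$ be the field with $q=q_0$, and put $\gamma_0=\gamma_c+\sigma(1-q_0)$ and $n_0=\gamma_cn_p/\gamma_0$. A \emph{loop} of duration $\ell$ is a smooth, nowhere vanishing field on $[0,\ell]$ that equals $E_0$ near the start and $E_0e^{i\Theta}$ near the end, for some $\Theta$, and for which Eq.~(\ref{n}) gives $n(0)=n(\ell)=n_0$. The stationary field $E\equiv E_0$ is an example. The operator of a loop is $M=P_{-\Theta}U$, where $U$ is the propagator of Eq.~(\ref{lin}). Loops are concatenated by shifting the phase of the later one, and their operators then multiply. The cost of a loop is
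\be
J=\ell^{-1}\int_0^\ell(|E|^2+|\dot E|^2)\,\df t .
\ee
For $\ell\ge\tau$, let $\mu_1,\mu_2,\dots$ be the eigenvalues of $M$ in order of decreasing modulus, repeated by multiplicity and padded with zeros if necessary. The exponents of the loop are $\lambda_i=\ell^{-1}\ln|\mu_i|$.

\stmt{Theorem 2}{Assume (\ref{H}). For every $K>0$ there is a loop with $\ell\ge\tau$, $J<E_0^2+1$ and $\lambda_1<-K$.}

We first enlarge the class of available coefficients by rapid modulation. Let $\mathcal C\subset\mathbb R^2\times\mathbb C^3$ be the interior of the convex hull of the vectors
\be
\Phi(E)=(q,\,q^2,\,q^2E^2,\,qE,\,q^2E),\qquad E\ne0 .
\ee
Call $c=(c_0,c_1,c_2,c_3)$ admissible if
\[ c=(n_0\phi_2,\,-\beta n_0\phi_3,\,\beta\phi_4,\,-2\sigma n_0\phi_5) \]
for some $(q_0,\phi_2,\dots,\phi_5)\in\mathcal C$. The averaged form of Eq.~(\ref{lin}) is
\bea
\dot z&=&\beta(c_0-\gamma)z+c_1\bar z+c_2m+\kappa z(t-\tau),\nonumber\\
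\dot m&=&-\gamma_0m+\re(\bar c_3z). \label{avg}
\eea
Let $\mathcal S$ consist of the operators $P_\theta U$, where $\theta$ is arbitrary and $U$ is a propagator of Eq.~(\ref{avg}) with $c(t)$ piecewise continuous in a compact admissible set. The admissible set is open and is invariant under $(c_1,c_2,c_3)\mapsto(e^{2i\theta}c_1,e^{i\theta}c_2,e^{i\theta}c_3)$. Rotations can therefore be moved to the left in any product, and $\mathcal S$ is closed under multiplication.

\stmt{Lemma 1}{The point $(c_0,0,0,0)$ is admissible if $n_0q_0^2<c_0<n_0q_0$. Every element of $\mathcal S$ is a strong limit of loop operators.}

\noindent\textit{Proof.} Let $q_0^2<y<q_0$. If $(q_0,y,0,0,0)\notin\mathcal C$, some nonconstant affine function $\psi$ is nonpositive at this point and satisfies $\psi\circ\Phi\ge0$. The average of $\psi\circ\Phi$ over the phase of $E$ is $A+Bq+Cq^2\ge0$ for $0<q<1$, while $A+Bq_0+Cy\le0$. Since $(q_0,y)$ is interior to the convex hull of the arc $(q,q^2)$, we get $A=B=C=0$. The nonnegative function $\psi\circ\Phi$ then has zero phase averages and vanishes. This contradicts the linear independence of the eight real components of $\Phi$.

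Now take $P_\theta U\in\mathcal S$. Approximate $c(t)$ by a step function, and write each corresponding point of $\mathcal C$ as a finite convex combination of vectors $\Phi(E)$. Switch faster and faster among these fields, with dwell times proportional to the weights and with smooth ramps of vanishing total duration that avoid $E=0$. Then $\Phi(E(t))$ converges weakly to the prescribed path in $\mathcal C$. In particular $q\to q_0$ weakly, and Eq.~(\ref{n}), started at $n_0$, gives $n\to n_0$ uniformly. Thus the bounded coefficients of Eq.~(\ref{lin}) converge weakly to those of Eq.~(\ref{avg}). Solutions with a fixed initial state are bounded and equicontinuous for $t\ge0$, and any uniform limit solves the integral form of Eq.~(\ref{avg}). Hence the propagators converge strongly to $U$.

To close the loop, append a ramp to $E_0e^{-i\theta}$ and a bump in $|E|$ that returns $n$ exactly to $n_0$. Near $n=n_0$ we have $\dot n>0$ at $|E|=E_0/2$ and $\dot n<0$ at $|E|=2E_0$, so the appended time can tend to zero. It does not affect the limit, because the coefficients are bounded. \done

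We next examine the modes of the external cavity. By (\ref{H}) there is a closed interval $\mathcal I$ of length $4\pi/(|\alpha|\tau)$ inside $(\gamma-\min\{\chi,2|\kappa|\},\gamma)$. For $c_0\in\mathcal I$ put $a=\beta(c_0-\gamma)$, so that $-|\kappa|<\re a<0$, and let
\be
\Delta(\zeta)=\zeta-a-\kappa e^{-\zeta\tau}.
\ee
With $W=(\zeta-a)\tau$, the equation $\Delta=0$ becomes $We^W=Z$, where $Z=\kappa\tau e^{-a\tau}$. It has infinitely many roots \cite{Corless}, all simple because $|Z|>1$. Order them as $\zeta_1,\zeta_2,\dots$, with real parts $\rho_1\ge\rho_2\ge\dots$, which depend continuously on $c_0$.

Since $|W|e^{\re W}=|Z|$, two roots $W$ with the same real part are complex conjugates. Such a \emph{tie} thus requires $Z$ to be real, and it involves exactly two roots. For $Z<-1$ no root $W$ is real, so $\rho_1=\rho_2>\rho_3=\rho_4>\dots$. For $Z>0$ exactly one is real, and the same identity shows that it is the rightmost, so $\rho_1>\rho_2=\rho_3>\dots$. In this case $\rho_1=\re a+|\kappa|e^{-\rho_1\tau}$, which forces $\rho_1>0$. As $c_0$ crosses $\mathcal I$, the argument of $Z$ changes by $2\pi$. Therefore every tie $\rho_l=\rho_{l+1}$ occurs in $\mathcal I$, and only finitely many $c_0\in\mathcal I$ have ties.

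We can now fix $q_0$. At $q_0=q_*$ the interval $(n_0q_0^2,n_0q_0)$ equals $(\gamma-\chi,\gamma)$ and contains $\mathcal I$. We take $q_0$ so close to $q_*$ that it still contains $\mathcal I$, and such that $-\gamma_0$ is none of the countably many real parts at which ties occur.

For $c=(c_0,\delta e^{2i\Omega t},0,0)$ with small $\delta\ge0$, Eq.~(\ref{avg}) is autonomous in the variable $\tilde z=e^{-i\Omega t}z$. The operators $Q(t)=P_{-\Omega t}U(t)\in\mathcal S$ form a semigroup, which is conjugate to the autonomous one through multiplication of the past field by a fixed phase factor. Its characteristic function is
\be
(\zeta+\gamma_0)\left[\Delta(\zeta+i\Omega)\,\overline{\Delta(\bar\zeta+i\Omega)}-\delta^2\right]. \label{char}
\ee

\stmt{Lemma 2}{For every $j\ge1$ one can choose $c_0$, $\delta$ and $\Omega$ so that the zeros of (\ref{char}) in positions $j$ and $j+1$, in order of decreasing real part, are a simple nonreal conjugate pair, and no other zero has their real part.}

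\noindent\textit{Proof.} There are two constructions. In the first, take $c_0$ without ties and with $\rho_l\ne-\gamma_0$, and set $\delta=0$ and $\Omega\ne\im\zeta_l$. The pair $\zeta_l-i\Omega$, $\bar\zeta_l+i\Omega$ then gives $j=2l-1$ if $\rho_l>-\gamma_0$, and $j=2l$ if $\rho_l<-\gamma_0$.

In the second, take a tie $\rho_l=\rho_{l+1}=\rho$ and set $\Omega=\im\zeta_l$. At $\delta=0$ the bracket in (\ref{char}) has a double zero at $\rho$, two simple nonreal zeros with real part $\rho$, and no others on that line. For small $\delta>0$ the double zero splits into the real zeros $\rho\pm\delta/|\Delta'(\zeta_l)|+O(\delta^2)$, while the simple zeros move by $O(\delta^2)$. The nonreal pair thus lies between the two real zeros. This gives $j=2l$ if $\rho>-\gamma_0$, and $j=2l+1$ if $\rho<-\gamma_0$.

Every $j$ is covered. For $j=2l$, the first construction applies if $\rho_l<-\gamma_0$ somewhere in $\mathcal I$. Otherwise the tie $\rho_l=\rho_{l+1}$ lies above $-\gamma_0$ and the second applies. For $j=2l-1$, the first applies if $\rho_l>-\gamma_0$ somewhere, which is true for $l=1$. Otherwise $l\ge2$, the tie $\rho_{l-1}=\rho_l$ lies below $-\gamma_0$, and the second applies. \done

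To use this pair, we must be able to couple arbitrary perturbations to it.

\stmt{Lemma 3}{Let $V$ and $Y$ be $j$-dimensional subspaces of $H$. Suppose that $V$ lies in a finite-dimensional invariant subspace of $Q$, or that $Y$ lies in one of the adjoint $Q^*$. Then for some $R\in\mathcal S$ the pairing $\langle w,Rv\rangle$ on $Y\times V$ is nondegenerate.}

\noindent\textit{Proof.} Let $\ell=2\tau$. Add $(f_1e^{2i\Omega t},f_2e^{i\Omega t},f_3e^{i\Omega t})$ to $(c_1,c_2,c_3)$, with $f$ small and continuous on $[0,\ell]$. The operator $R_f=P_{-\Omega\ell}U\in\mathcal S$ is real analytic in $f$, by its Dyson series, and $R_0=Q(\ell)$. Suppose that the maximal rank of the pairing is less than $j$. By analyticity this rank is attained along a sequence $f\to0$. At each such $f$ choose unit vectors $v\in V$ and $w\in Y$ in the right and left kernels. Then $\langle w,R_fv\rangle=0$. Also $\langle w,R'v\rangle=0$ for every derivative $R'$ of $R_f$ with respect to $f$, since otherwise the rank would increase nearby.

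Passing to a limit, we find unit vectors $v$ and $w$ with both properties at $f=0$. Let $(\tilde z,m)$ be the present values of $Q(t)v$, and $(p_z,p_m)$ those of $Q(\ell-t)^*w$. By variation of constants,
\[ \int_0^\ell\re\!\left[\bar p_z(f_1\bar{\tilde z}+f_2m)+p_m\bar f_3\tilde z\right]\df t=0 \]
for all $f$. Hence, on $[0,\ell]$,
\be
p_z\tilde z=0,\qquad p_zm=0,\qquad p_m\tilde z=0. \label{prod}
\ee
By hypothesis $\tilde z$ or $p_z$ is analytic in $t$, so one of the two vanishes identically.

If $\tilde z\equiv0$, the field equation and $\kappa\ne0$ show that $v$ has no field part. If $p_z\equiv0$, then $w$ annihilates every state reached from rest by forcing the field equation. These states include all smooth field histories, which are dense, so $w$ has no field part. Moreover, under $Q$ the gain decouples and decays as $e^{-\gamma_0t}$. If $v$ has no field part, $m$ never vanishes, and (\ref{prod}) gives $p_z\equiv0$. If $w$ has none, $p_m$ never vanishes, and (\ref{prod}) gives $\tilde z\equiv0$. Thus both are pure gain vectors, and $\langle w,R_0v\rangle=\pm e^{-\gamma_0\ell}\ne0$, a contradiction. \done

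The next lemma produces an exact cancellation with an actual field. It involves a single real equation, so a change of sign is enough.

\stmt{Lemma 4}{Let $v_1,\dots,v_j$ and $w_1,\dots,w_j$ in $H$ satisfy $\langle w_a,v_b\rangle=\delta_{ab}$, and put $D(R)=\det[\langle w_a,Rv_b\rangle]$. Some loop operator $R$ has $D(R)=0$.}

\noindent\textit{Proof.} With the exterior products $v=v_1\wedge\dots\wedge v_j$ and $w=w_1\wedge\dots\wedge w_j$, we have $D(R)=\langle w,(\wedge^jR)v\rangle$. Take $Q$ from Lemma 2 and split $H=F\oplus\Pi\oplus F'$ into invariant subspaces. Here $F$ carries the first $j-1$ eigenvalues, the plane $\Pi$ carries the nonreal pair, with imaginary parts $\pm\omega$, and $F'$ carries the rest. On the plane $\wedge^{j-1}F\wedge\Pi$, the operator $\wedge^jQ(t)$ is $e^{\xi t}$ times a rotation by $\omega t$ in a suitable basis, where $\xi$ is the sum of the first $j$ real parts. On the invariant complement of this plane its growth rate is strictly less than $\xi$.

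Fix a nonzero $e_1\in\Pi$, complete it to a basis of $\Pi$, and choose a basis of $F$. Apply Lemma 3 to the span of the $v_b$ and the span of the coordinate functionals of $F\oplus\mathbb Re_1$. These functionals annihilate $F'$, so they lie in a finite-dimensional invariant subspace of $Q^*$. We obtain $R_1\in\mathcal S$ such that $(\wedge^jR_1)v$ has a nonzero component in the dominant plane. Applying Lemma 3 to $F\oplus\mathbb Re_1$ and the span of the $w_a$, we obtain $R_2\in\mathcal S$ such that $\langle w,(\wedge^jR_2)\,\cdot\,\rangle$ is nonzero on that plane. Therefore
\be
D(R_2Q(t)R_1)=e^{\xi t}[A\cos(\omega t+\varphi_0)+o(1)]
\ee
as $t\to\infty$, with $A\ne0$. This is negative for some $t$. By Lemma 1, $D<0$ for some loop $(E,n)$.

A very short stationary loop has $D$ close to 1. Lengthen it continuously to the duration of $(E,n)$. Then, writing $\varphi$ for the continuous phase of $E$ with $\varphi(0)=0$, deform it for $0\le\vartheta\le1$ according to
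\bea
n_\vartheta&=&(1-\vartheta)n_0+\vartheta n,\qquad\varphi_\vartheta=\vartheta\varphi,\nonumber\\
n_\vartheta(1-q_\vartheta)&=&(1-\vartheta)n_0(1-q_0)+\vartheta n(1-q).\nonumber
\eea
Equation (\ref{n}) is affine in $n$ and $n(1-q)$, and $q_\vartheta$ is a weighted mean of $q_0$ and $q$. Each intermediate field is therefore a loop. Along this path $D$ is continuous and changes sign. \done

\noindent\textit{Proof of Theorem 2.} Call a loop cheap if $\ell\ge\tau$ and $J<E_0^2+1$. Put $L_i=\lambda_1+\dots+\lambda_i$, so that $e^{\ell L_i}$ is the spectral radius of $\wedge^iM$. Suppose that every cheap loop has $\lambda_1\ge-K$. The stationary loop of duration $\tau$ is cheap, and its exponents tend to $-\infty$ by compactness. We can thus fix $k$ and real numbers $B_1,\dots,B_k$, with $B_k=-k(K+1)$, such that some cheap loop $M$ satisfies
\be
L_i(M)<B_i,\qquad i=1,\dots,k. \label{B}
\ee
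Since $\lambda_1\ge-K$ and $\lambda_k<-K-1$, there is a least $j<k$ with $\lambda_j-\lambda_{j+1}\ge1/k$. By minimality $\lambda_i>-K-1$ for $i\le j$, and so
\be
B_j>-j(K+1). \label{floor}
\ee

Let $v_1,\dots,v_j$ span the real invariant subspace of the first $j$ eigenvalues of $M$. Let $w_1,\dots,w_j$ be the dual functionals that vanish on its invariant complement. With $\mu=\mu_1\cdots\mu_j$, the gap gives, as the integer $p\to\infty$,
\be
\wedge^jM^p=\mu^p\,v\langle w,\cdot\,\rangle+O\big(|\mu|^pe^{-0.9p\ell/k}\big). \label{rank}
\ee
Take the loop $R$ of Lemma 4, which does not depend on $p$, and form the loop $M'=RM^p$. On inserting (\ref{rank}) in $(\wedge^jM')^2$, the leading term vanishes, because it contains the factor $D(R)$. The spectral radius of $\wedge^jM'$ is thus $O(|\mu|^pe^{-0.45p\ell/k})$. The duration of $M'$ is $p\ell+O(1)$, so
\be
\limsup_{p\to\infty}L_j(M')\le L_j(M)-0.45/k .
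\ee
For every $i$, the spectral radius of $\wedge^iM'$ is at most $\|R\|^i\|\wedge^iM^p\|$, and the spectral radius formula gives $\limsup L_i(M')\le L_i(M)$. Also $J(M')\to J(M)$. For large $p$, then, $M'$ is cheap and satisfies (\ref{B}) with $B_j$ lowered by $1/(3k)$ and the other bounds unchanged.

This step can be repeated indefinitely. But by (\ref{floor}), each of the finitely many $B_j$ can be lowered only finitely many times. This is a contradiction. \done

We return to the nonlinear equations. The deviation $x=(z,m)=(E-E_T,n-n_T)$ of a solution from a designed path, with $0\le n_T\le n_p$ and $q_T=q(E_T)$, obeys exactly
\bea
\dot z&=&-\beta\gamma z+\kappa z(t-\tau)+\beta(nqE-n_Tq_TE_T),\nonumber\\
\dot m&=&-[\gamma_c+\sigma(1-q)]m+\sigma n_T(q-q_T). \label{dev}
\eea
Solutions exist for all future times, since Eq.~(\ref{n}) is linear in $n$ with bounded coefficients and $|qE|\le1/2$. Put $\gamma_1=\gamma/2-|\kappa|>0$, and let $\gamma_2>0$ solve $\gamma_2+|\kappa|e^{\gamma_2\tau}=\gamma/2$. If the last term in the equation for $z$ has modulus at most $f_0$ for $t\ge t'$, then the upper derivative of $|z|$ is at most $-\gamma|z|/2+|\kappa||z(t-\tau)|+f_0$. Comparison gives
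\be
|z(t)|\le f_0/\gamma_1+\|x(t')\|e^{-\gamma_2(t-t')}, \label{comp}
\ee
and shows that any bound on the history of $|z|$ exceeding $f_0/\gamma_1$ is preserved.

By Eq.~(\ref{n}), $n$ enters $[0,2n_p]$ and stays there, and we may then take $f_0=3|\beta|n_p/2$. Hence every solution enters, and never leaves, the tube
\be
0\le n\le2n_p,\qquad\max_{[t-\tau,t]}|z|\le r_0\equiv2|\beta|n_p/\gamma_1 . \label{tube}
\ee
The functions $q$ and $qE$ are bounded and have bounded derivatives. So in the tube
\be
\|x(t)\|\le e^{\Lambda(t-t')}\|x(t')\|,\qquad t\ge t', \label{lip}
\ee
where $\Lambda>0$ depends only on the laser parameters and not on the designed path.

We also need to steer the gain exactly. Put $n_\infty=\gamma_cn_p/(\gamma_c+\sigma)$. The interval $[n_\infty,n_p]$ is invariant under Eq.~(\ref{n}). Given a compact set $\mathcal K\subset(n_\infty,n_p)$, there is a time $t_s$ in which any $n\in[n_\infty,n_p]$ can be taken to any value in $\mathcal K$, while the field smoothly joins two prescribed waveforms. Indeed, hold the field at a constant value $y\in[0,y_{\max}]$ between two short ramps. The gain relaxes, at a rate at least $\gamma_c$, to a level that decreases from $n_p$ to $n_\infty$ as $y$ goes from 0 to $\infty$. During the ramps $|\dot n|\le(\gamma_c+\sigma)n_p$, whatever the field. For large $t_s$ and $y_{\max}$ and short ramps, the final gain is above $\mathcal K$ at $y=0$ and below it at $y=y_{\max}$, and continuity gives the required $y$. The time $t_s$ does not depend on the waveforms being joined.

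\medskip
\noindent\textit{Proof of Theorem 1.} The trajectory $(E_f,n_f)$ is smooth, because it solves the equations for all times. Integrating Eq.~(\ref{n}) from $-\infty$ shows that $n_\infty<n_f\le n_p$. Equality would require the field to vanish in the whole past, which gives the off state. We may thus take $\mathcal K$ to contain $n_0$ and $n_f(-\tau)$. One set $\mathcal K$, and one bound on $E_f$ and $\dot E_f$, serve for a whole compact invariant set that excludes the off state. This will give the uniformity.

Let $K'=2(K+\Lambda)/\epsilon$, and take a loop from Theorem 2 with $\lambda_1<-K'$. Replacing it by a sufficiently high power, which has the same cost, we may assume that its operator has norm at most $e^{-K'\ell}/2$ in the maximum norm. The solution map of Eq.~(\ref{dev}) is differentiable at $x=0$, with linearization (\ref{lin}). So there is $\delta_0>0$ such that one loop multiplies $\|x\|$ by at most $e^{-K'\ell}$ whenever $\|x\|\le\delta_0$ at its start. By phase symmetry the same holds for every phase-shifted copy.

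One period of the designed path consists of five stages.

(i) Follow $(E_f,n_f)$ on $[0,T_1]$.

(ii) Ramp the field in unit time to a constant $r_1>2r_0$, and hold it for a time $t_h$.

(iii) Steer to $(E_0,n_0)$ in time $t_s$.

(iv) Run the loop $p$ times.

(v) Steer to $(E_f(-\tau),n_f(-\tau))$ in time $t_s$, and then follow the free trajectory from $-\tau$ to $0$.

During the hold, every solution in the tube has $|E|\ge r_1/2$, so $|qE|\le2/r_1$ and $q\le4/r_1^2$. By (\ref{dev}) and (\ref{comp}), a sufficiently long $t_h$ makes $\|x\|\le C/r_1$, with $C$ depending only on the laser parameters. Choose $r_1$ so large that $e^{\Lambda t_s}C/r_1\le\delta_0$. By (\ref{lip}), every solution in the tube then starts stage (iv) with $\|x\|\le\delta_0$, and each of the $p$ loops contracts its deviation.

The overhead $t_0=1+t_h+2t_s+\tau$ is independent of $T$. Set
\be
p=\lfloor(\epsilon T-t_0)/\ell\rfloor,\qquad T_1=T-t_0-p\ell .
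\ee
Then $T_1\ge(1-\epsilon)T$, and $p\ell\ge\epsilon T/2$ for large $T$. The path is smooth and $T$-periodic, and Eq.~(\ref{E}) defines a smooth periodic $u$. The path agrees with the free trajectory on $[-\tau,T_1]$, so $u=0$ on $[0,T_1]$. This proves (a).

From time $T_1-T$ to any $t\in[0,T_1]$, a deviation in the tube is multiplied by at most $e^{\Lambda T-K'p\ell}\le e^{-KT}$. Together with (\ref{lip}), this proves (c).

Finally, Eq.~(\ref{E}) gives
\[ |u|\le|\dot E_T|+|\beta|(n_p+\gamma)|E_T|+|\kappa||E_T(t-\tau)| . \]
Hence $\int_0^T|u|^2\df t\le C'(E_0^2+1)\epsilon T+O(1)$, where $C'$ depends only on the laser parameters and the last term is bounded as $T\to\infty$. Running the construction with a suitably smaller $\epsilon$ gives (b) and preserves (a) and (c). \done

We can now compare the periodic and chaotic ensembles quantitatively. Let $\Psi$ be any measurable function, with $|\Psi|\le1$, of the waveform in a window of length $L$. Average it over the starting time of the window in $[0,T]$. By (a), the averages on the locked and free trajectories satisfy
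\be
|\langle\Psi\rangle_T-\langle\Psi\rangle_f|\le2(\epsilon+L/T). \label{stat}
\ee
Likewise, let $C(r)$ be the fraction of pairs of times in $[0,T]$ whose states lie within distance $r$. This is the correlation integral \cite{GP} used as a diagnostic in Ref.~\cite{MA}. The locked and free values of $C(r)$ differ by at most $2\epsilon$, simultaneously for all $r$.

Since Theorem 1 holds for each $\epsilon$ and all large $T$, we may let $\epsilon$ tend to zero as $T\to\infty$. Every trajectory of a compact invariant set that excludes the off state is then reproduced exactly on intervals that exhaust the period. By (\ref{stat}) and the ergodic theorem, every ergodic measure on that set is a weak limit of measures carried by globally attracting periodic orbits. In the limit $T\to\infty$, taken before $r\to0$, the correlation exponent is also that of the free laser. In these senses the stabilized orbits approach the entire chaotic ensemble, as conjectured.

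Two features of the result are necessary. First, the unlimited decay rate is supplied by the delay line. For $\kappa=0$, Eq.~(\ref{lin}) is a real three-dimensional system with trace at least $-(\gamma+\gamma_c+\sigma)$, so no injection can bring $\lambda_1$ below $-(\gamma+\gamma_c+\sigma)/3$. Second, the average power in (b) cannot in general be replaced by the peak power. If the off state is hyperbolic and unstable, it persists as an unstable periodic solution under every periodic drive of sufficiently small amplitude, and (c) fails.

The result is an existence theorem for the noiseless equations. It gives no estimate of the required period, peak power or bandwidth, which may be very large, and noise would be amplified during the free run. It also leaves open whether the particular replay drive of Ref.~\cite{MA} is globally locking.

In conclusion, open-loop injection can contract the perturbations of a laser with delayed feedback at any exponential rate, with a bound on the average power that does not depend on the rate. A vanishing fraction of the period is therefore enough to erase the state of the laser and write a new one. For the rest of the period the laser runs freely, along the chaotic trajectory chosen for it.

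\end{document}
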